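\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\mcl}{\mathcal}
\newcommand{\nor}[1]{\|#1\|_\infty}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of H\"older regularity]{A short proof of H\"older regularity for Hamilton-Jacobi equations with stochastic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the scale-invariant H\"older estimates of Cardaliaguet and Seeger for first and second order Hamilton-Jacobi equations with additive Brownian forcing. Subtracting an Ornstein-Uhlenbeck process with a suitable relaxation time replaces the noise by a square integrable function of time. What remains is a comparison with two barriers that are quadratic in space, and one application of Gaussian concentration. The argument also improves the polynomial tail bounds to stretched exponential ones.
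\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{E:main}
du+F(D^2u,Du,x,t)\,dt=f(x)\cdot dB,
\end{equation}
where $x\in\RR^d$, $f:\RR^d\to\RR^m$, $B$ is a standard Brownian motion in $\RR^m$, and $F$ is degenerate elliptic and coercive in the gradient. First order equations, with $F=H(Du,x,t)$, are included.

Cardaliaguet and Seeger \cite{CSe} proved that bounded solutions satisfy H\"older estimates that do not involve the regularity of $F$. Their estimates are designed for homogenization: they are uniform in $0<\eps\le1$ for the rescaled equation
\begin{equation}\label{E:scaled}
du^\eps+F\Big(\eps D^2u^\eps,Du^\eps,\frac x\eps,\frac t\eps\Big)dt=\eps^{1/2}f\Big(\frac x\eps\Big)\cdot dB,
\end{equation}
even though the derivatives of $\eps^{1/2}f(x/\eps)$ diverge. Our purpose is to derive these results by a short, self-contained argument that treats both orders at once.

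\subsection{Main results}
We fix constants
\begin{equation}\label{A:par}
A\ge1,\qquad \nu\ge0,\qquad q>1,\qquad\text{with } q>2\text{ if }\nu>0.
\end{equation}
For a symmetric matrix $X$, let $m_+(X)$ and $m_-(X)$ be the maximum and the minimum of $e\cdot Xe$ over $|e|\le1$. We assume that
\begin{equation}\label{A:F}
-\nu m_+(X)+\frac1A|\xi|^q-A\le F(X,\xi,x,t)\le-\nu m_-(X)+A|\xi|^q+A
\end{equation}
and that $f\in C^2(\RR^d,\RR^m)$. The first order case is $\nu=0$. There $f\in C^1$ suffices, and all terms containing $\nu$ are omitted. The equation will be used only through the inequalities
\begin{equation}\label{E:ineq}
\left\{\begin{aligned}
du+\big[-\nu m_+(D^2u)+A^{-1}|Du|^q-A\big]dt&\le f(x)\cdot dB,\\
du+\big[-\nu m_-(D^2u)+A|Du|^q+A\big]dt&\ge f(x)\cdot dB.
\end{aligned}\right.
\end{equation}
Given $\alpha\in(0,1)$, we always write
\[
\beta:=q-\alpha(q-1)\in(1,q),\qquad
[u]_{\alpha,E}:=\sup_{(x,t)\ne(y,s)\in E}\frac{|u(x,t)-u(y,s)|}{|x-y|^\alpha+|t-s|^{\alpha/\beta}}.
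\]
The first result is the interior estimate on $Q:=B_{1/2}\times[-1/2,0]$.

\begin{theorem}\label{T:interior}
Assume \eqref{A:par} and
\begin{equation}\label{A:f}
\nu+\nor f+\nor f\nor{Df}+\nu\nor f\nor{D^2f}\le K.
\end{equation}
Let $u$ be continuous on $B_1\times(-1,0]$, satisfy \eqref{E:ineq}, and obey $0\le u\le\mcl S$ for a random variable $\mcl S$. There exist $\alpha=\alpha(A,q)\in(0,1/4]$ and $c,\lambda_0>0$, depending only on $A,K,m,q$, such that, for $\lambda\ge\lambda_0$,
\begin{equation}\label{E:exp}
\PP\big([u]_{\alpha,Q}>\lambda\big)\le\PP\Big(\mcl S>\frac{\lambda^{\beta/q}}8\Big)+\exp\Big[-c\Big(\frac{\lambda^{\beta/q}}{\nor f}\Big)^{2/q}\Big].
\end{equation}
In particular, given $M,N>0$ and $p\ge1$, there are $\lambda_1=\lambda_1(A,K,M,m,q)$ and $C=C(A,K,m,N,p,q)$ such that, for $\lambda\ge\lambda_1$,
\begin{equation}\label{E:poly}
\PP\big([u]_{\alpha,Q}>\lambda\big)\le\PP\Big((\mcl S-M)_+>\frac{\lambda^{\beta/q}}{16}\Big)+\frac{C\nor f^p}{\lambda^N}.
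\end{equation}
\end{theorem}

The exponential is read as $0$ if $f\equiv0$. Since $\beta/q\ge3/4$, we have $\lambda^{\beta/q}/16\ge\lambda^{1/2}$ for $\lambda\ge16^4$. Hence \eqref{E:poly} with $N=p/2$ gives \cite[Theorems 1.1 and 1.2]{CSe}, with $\sigma=1/2$. The choice $N=\kappa\beta p$ gives the more precise \cite[Theorems 3.1 and 4.1]{CSe} for every $\kappa\in(0,1/2)$.

The next result contains \cite[Theorems 1.3 and 1.4]{CSe}.

\begin{theorem}\label{T:scaling}
Assume \eqref{A:par}, \eqref{A:F}, and $f\in C_b^2$ (or $f\in C^1_b$ if $\nu=0$). Let $0<\tau<T$ and $0<\eps\le1$. Let $u^\eps$ be a solution of \eqref{E:scaled} that is almost surely bounded and continuous on $\RR^d\times[0,T]$, with $|u^\eps(\cdot,0)|\le M$. Then, with $\alpha$ as in Theorem \ref{T:interior} and for all $\lambda>0$ and $p\ge1$,
\[
\PP\big([u^\eps]_{\alpha,\RR^d\times[\tau,T]}>C+\lambda\big)\le\exp\Big[-c\Big(\frac{\lambda^{\beta/q}}{\eps^{1/2}}\Big)^{2/q}\Big]\le\frac{C_p\,\eps^{p/2}}{\lambda^{p\beta/q}}.
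\]
The constants $C,c>0$ depend only on $A,M,m,q,T,\nu,\tau$ and the norm of $f$, and $C_p$ depends also on $p$.
\end{theorem}

Finally, the introduction of \cite{CSe} predicts an analogue for deterministic H\"older paths. It follows from the same argument.

\begin{theorem}\label{T:path}
Assume \eqref{A:par}, let $\kappa\in(0,1)$ and $\zeta\in C^{0,\kappa}([-1,0],\RR^m)$, and suppose that
\[
\nu+\nor f+\nor f^\kappa\nor{Df}^{1-\kappa}+\nor f^\kappa\big(\nu\nor{D^2f}\big)^{1-\kappa}\le K.
\]
If $u$ is bounded and continuous on $B_1\times(-1,0]$ and satisfies \eqref{E:ineq} with $\zeta$ in place of $B$, then $[u]_{\alpha,Q}\le C(1+\osc u)^{q/\beta}$, where $\alpha=\alpha(A,q,\kappa)>0$ and $C=C(A,K,q,\kappa,[\zeta]_\kappa)$.
\end{theorem}

\subsection{Background}
For equations without noise, H\"older estimates depending only on the growth of $F$ were obtained through representation formulae by Cardaliaguet \cite{C}, Cannarsa and Cardaliaguet \cite{CC}, and Cardaliaguet and Rainer \cite{CR}. Cardaliaguet and Silvestre \cite{CSi} gave a proof by barriers and improvement of oscillation. Chan and Vasseur \cite{CV} and Stokols and Vasseur \cite{SV} used De Giorgi's method.

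Scale-invariant estimates with Brownian forcing were proved by Seeger \cite{S} for convex $H=H(Du)$, and then in \cite{CSe} for \eqref{E:main}. The proof in \cite{CSe} keeps the noise throughout the iteration of \cite{CSi}. At each scale it compares $u$ with the value of a control problem or a stochastic differential game. This requires a bound on $\int f(X_r)\cdot dB_r$ that is uniform over controlled trajectories $X$ not adapted to $B$, which is obtained from moment estimates and a Kolmogorov criterion with parameters.

We instead remove the noise once, before any rescaling. Let
\[
dY=-h^{-1}Y\,dt+dB,\qquad v=u-f(x)\cdot Y(t).
\]
The typical size of $Y$ is $h^{1/2}$. So in the equation for $v$ the gradient is shifted by about $\nor{Df}h^{1/2}$, and the remaining forcing has size about $\nor fh^{-1/2}$. By \eqref{A:f}, both are of order one when $h=\nor f^2$. All the errors are then dominated by one function $g(t)$ whose $L^2$ norm has tails uniform in $h$. Such a function is harmless, because its primitive can be added to any barrier. No representation formula and no integral along a trajectory is needed.

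Several ingredients come from earlier work. Subtracting a strongly damped Ornstein-Uhlenbeck process is a familiar device for equations with additive noise; see Crauel and Flandoli \cite{CF}. A time scale tuned to $f$ already appears in \cite{S,CSe}, as the mesh of a partition. The dichotomy in Lemma \ref{L:osc} and its iteration are those of \cite{CSi}. The theorems of \cite{CSi} do not cover a right-hand side that is unbounded in both inequalities, so we prove the deterministic estimate in full, with simpler barriers. Apart from basic facts about Brownian motion and viscosity solutions, the only result we quote is the Borell-TIS inequality.

\subsection{Organization of the paper}
Section \ref{S:prelim} is deterministic and contains the change of unknown and the H\"older estimate for $v$. Theorem \ref{T:interior} is proved in Section \ref{S:interior}, and Theorems \ref{T:scaling} and \ref{T:path} in Section \ref{S:apps}. The one probabilistic estimate is in Appendix \ref{S:OU}.

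\subsection{Notation}
We write $q'=q/(q-1)$, $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$, and $\osc u=\sup u-\inf u$. The ball $B_r(x)$ is open, and $B_r=B_r(0)$. The $\kappa$-H\"older seminorm of a path $\zeta$ is $[\zeta]_\kappa$. For an open set $U\subset\RR^d$, we put $U_\rho:=\{x:\overline{B_\rho(x)}\subset U\}$. Norms of derivatives of $f$ are Euclidean. Constants may depend on the dimension $m$ of the noise, as they implicitly do in \cite{CSe}, but never on $d$.

\section{Preliminaries}\label{S:prelim}

Throughout this section, $U\subset\RR^d$ is open, $T>0$, and \eqref{A:par} holds.

\subsection{Pathwise viscosity solutions}
We use the same notion of solution as \cite{CSe}, a special case of that of Lions and Souganidis \cite{LS}.

\begin{definition}\label{D:sol}
Let $\zeta\in C([0,T],\RR^m)$. A continuous function $u$ is a subsolution (supersolution) of $du+F\,dt=f\cdot d\zeta$ in $U\times(0,T)$ if $\tilde u:=u-f\cdot\zeta$ is a viscosity subsolution (supersolution) of
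\[
\del_t\tilde u+F\big(D^2\tilde u+D^2(f\cdot\zeta),\,D\tilde u+D(f\cdot\zeta),x,t\big)=0.
\]
\end{definition}

Test functions are $C^2$ in $x$ and $C^1$ in $t$, or just $C^1$ for first order equations. The inequalities \eqref{E:ineq} are understood in this sense. Adding a constant to $\zeta$ does not change the definition, so we assume that $\zeta(0)=0$, and we extend $\zeta$ by zero to negative times.

We will reduce \eqref{E:ineq} to the ordinary viscosity inequalities
\begin{equation}\label{E:det}
\left\{\begin{aligned}
\del_tv-\nu m_+(D^2v)+A^{-1}|Dv|^q&\le g(t),\\
\del_tv-\nu m_-(D^2v)+A|Dv|^q&\ge-g(t),
\end{aligned}\right.
\end{equation}
where $g\ge0$ is continuous on $[0,T]$. For these we need only comparison with classical barriers.

\begin{lemma}\label{L:comp}
Let $\mcl O\subset\RR^d\times(0,T)$ be bounded and open, and let $v\in C(\mcl O)$ and $\phi\in C^{2,1}(\mcl O)$ be bounded. Suppose that $v$ satisfies the first inequality in \eqref{E:det} and that $\phi$ satisfies its reverse. If $\limsup(v-\phi)\le0$ at each point of $\del\mcl O\cap\{t<T\}$, then $v\le\phi$ in $\mcl O$. The symmetric statement holds for the second inequality and barriers from below.
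\end{lemma}

\begin{proof}
Otherwise, for small $a>0$, the function $v-\phi-a/(T-t)$ attains a positive maximum in $\mcl O$. At that point the two inequalities give $a/(T-t)^2\le0$, which is false.
\end{proof}

\subsection{Removing the forcing term}
For $0<h\le1$, set $z(x,t):=f(x)\cdot Y(t)$, where
\begin{equation}\label{E:Y}
Y(t):=\zeta(t)-\frac1h\int_0^te^{-(t-s)/h}\zeta(s)\,ds=\int_0^\infty\big(\zeta(t)-\zeta(t-hs)\big)e^{-s}\,ds.
\end{equation}
The first formula shows that $Y(0)=0$ and that $\zeta-Y$ is $C^1$, with derivative $Y/h$.

\begin{lemma}\label{L:reduce}
\begin{enumerate}[(a)]
\item If $u$ satisfies \eqref{E:ineq} with $\zeta$ in place of $B$, then $v:=u-z$ satisfies \eqref{E:det} with $\bar A:=2^{q-1}A$ in place of $A$ and
\begin{equation}\label{E:g}
g:=A+\bar A\big(\nor{Df}|Y|\big)^q+\big(\nu\nor{D^2f}+h^{-1}\nor f\big)|Y|.
\end{equation}
\item If $0<\alpha\le\kappa<1$ and $[\zeta]_\kappa<\infty$, then $|Y|\le h^\kappa[\zeta]_\kappa$ and
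\begin{equation}\label{E:Z}
\nor z\vee[z]_{\alpha,\RR^d\times[0,T]}\le Z:=\big(2\nor f+h\nor{Df}\big)[\zeta]_\kappa.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\phi$ is a test function, so is $\tilde\phi:=\phi-f\cdot(\zeta-Y)$, and $v-\phi=\tilde u-\tilde\phi$. At a local maximum of $v-\phi$, Definition \ref{D:sol} therefore gives
\[
\del_t\phi-\nu m_+(D^2\phi+D^2z)+A^{-1}|D\phi+Dz|^q-A\le h^{-1}f\cdot Y,
\]
and at a local minimum it gives
\[
\del_t\phi-\nu m_-(D^2\phi+D^2z)+A|D\phi+Dz|^q+A\ge h^{-1}f\cdot Y.
\]
The claim follows from $|m_\pm(X+D^2z)-m_\pm(X)|\le\nor{D^2f}|Y|$, from $|Dz|\le\nor{Df}|Y|$, and from
\[
2^{1-q}|\xi|^q-|Dz|^q\le|\xi+Dz|^q\le2^{q-1}\big(|\xi|^q+|Dz|^q\big).
\]

(b) Since $\int_0^\infty s^\kappa e^{-s}ds\le1$, the second formula in \eqref{E:Y} yields $|Y|\le h^\kappa[\zeta]_\kappa$, and hence $\nor z\le Z$. It also yields $[Y]_\kappa\le2[\zeta]_\kappa$. As $\alpha/\beta\le\kappa$, we obtain
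\[
|Y(t)-Y(s)|\le2[\zeta]_\kappa\big(1\wedge|t-s|^\kappa\big)\le2[\zeta]_\kappa|t-s|^{\alpha/\beta}.
\]
In the space variable,
\[
|f(x)-f(y)|\le\big(2\nor f+h\nor{Df}\big)\Big(1\wedge\frac{|x-y|}h\Big)\le\big(2\nor f+h\nor{Df}\big)\frac{|x-y|^\alpha}{h^\alpha}.
\]
Because $|Y|\le h^\alpha[\zeta]_\kappa$, these two bounds give \eqref{E:Z}.
\end{proof}

\subsection{Improvement of oscillation}

\begin{lemma}\label{L:osc}
There exist $\mu,\theta,\eta\in(0,1/16]$, depending only on $A$ and $q$, with the following property. If $w\in C(\overline{B_1}\times[0,1])$ satisfies \eqref{E:det} in $B_1\times(0,1)$, $0\le w\le1$, and $\nu+\int_0^1g\le\eta$, then
\[
\osc_{\overline{B_\mu}\times[1/2,1]}w\le1-\theta.
\]
\end{lemma}

\begin{proof}
Set $R(t):=12\mu t^\gamma$, where $\gamma:=1$ if $q\le2$ and $\gamma:=\frac14+\frac1{2q}$ if $q>2$. Since $\gamma>1/q$, the function $\dot R^{q'}$ is integrable on $(0,1)$. If $q>2$, then $\gamma<1/2$, so $R^{-2}$ is integrable too; otherwise $\nu=0$. We can therefore choose first $\mu$, then $\theta$, and then $\eta\le\theta\wedge(\mu^2/4)$ so small that
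\begin{equation}\label{E:small}
A^{q'-1}\int_0^1\dot R^{q'}\le\frac18,\qquad A\Big(\frac{4\theta}\mu\Big)^q\le\frac\theta2,\qquad\int_0^1\Big(\frac{2\nu}{R^2}+g\Big)\le\frac18.
\end{equation}

{\it Case 1: $w(y,0)\le4\theta$ for some $y\in\overline{B_{2\mu}}$.} The set
\[
\mcl O:=\{(x,t):0<t<1,\ |x-y|<R(t)\}
\]
lies in $B_1\times(0,1)$, because $14\mu<1$. On $\mcl O$, define
\[
\phi(x,t):=w(y,0)+\frac{|x-y|^2}{R(t)^2}+\int_0^t\Big(A^{q'-1}\dot R^{q'}+\frac{2\nu}{R^2}+g\Big)ds.
\]
Then $m_+(D^2\phi)=2/R^2$ and, by Young's inequality,
\[
\del_t\frac{|x-y|^2}{R^2}=-\frac{|x-y|}R\,\dot R\,|D\phi|\ge-\dot R\,|D\phi|\ge-A^{-1}|D\phi|^q-A^{q'-1}\dot R^{q'}.
\]
Thus $\del_t\phi-\nu m_+(D^2\phi)+A^{-1}|D\phi|^q\ge g$ in $\mcl O$. On the lateral boundary, $\phi\ge1\ge w$. At the vertex $(y,0)$, we have $\limsup(w-\phi)\le0$ by the continuity of $w$. Lemma \ref{L:comp} gives $w\le\phi$ in $\mcl O$.

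If $|x|\le\mu$ and $1/2\le t<1$, then $|x-y|\le3\mu\le R(t)/2$. Hence, by \eqref{E:small},
\[
w(x,t)\le4\theta+\tfrac14+\tfrac18+\tfrac18\le\tfrac34\le1-\theta.
\]
By continuity, this bound extends to $t=1$.

{\it Case 2: $w(\cdot,0)>4\theta$ on $\overline{B_{2\mu}}$.} On $B_{2\mu}\times(0,1)$, define
\[
\psi(x,t):=\theta\Big(4-\frac{|x|^2}{\mu^2}-t\Big)-\int_0^tg\,ds.
\]
Using \eqref{E:small} and $\nu\le\mu^2/4$, we find
\[
\del_t\psi-\nu m_-(D^2\psi)+A|D\psi|^q\le-\theta-g+\frac{2\nu\theta}{\mu^2}+A\Big(\frac{4\theta}\mu\Big)^q\le-g.
\]
Moreover, $\psi\le4\theta<w$ when $t=0$, and $\psi\le0\le w$ when $|x|=2\mu$. By Lemma \ref{L:comp}, $w\ge\psi\ge2\theta-\eta\ge\theta$ on $\overline{B_\mu}\times[0,1]$.

As $0\le w\le1$, the conclusion holds in both cases.
\end{proof}

\begin{lemma}\label{L:holder}
There exists $\alpha_0=\alpha_0(A,q)\in(0,1/4]$ with the following property. If $v\in C(U\times(0,T])$ is bounded and satisfies \eqref{E:det}, then, for $0<\alpha\le\alpha_0$ and $0<\rho\le1$,
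\[
[v]_{\alpha,U_\rho\times[\rho,T]}\le2L^{q/\beta},\qquad\text{where}\quad L:=2+\frac{\osc v}\rho+\frac{\nu+\|g\|_{L^2(0,T)}}\eta.
\]
\end{lemma}

\begin{proof}
Choose $\alpha_0\le1/4$ such that $\mu^{\alpha_0}\ge1-\theta$. If $q>2$, require also $\alpha_0\le(q-2)/(q-1)$, so that $\beta\ge2$. Fix $(x_0,t_0)\in U_\rho\times[\rho,T]$ and put
\[
\ell_r:=L^{1-q}r^\beta,\qquad Q_r:=\overline{B_r(x_0)}\times[t_0-\ell_r,t_0].
\]
For $r\le\rho$ we have $\ell_r<r$, so $Q_r\subset U\times(0,T]$.

{\it Step 1: Induction.} We claim that
\begin{equation}\label{E:decay}
\osc_{Q_r}v\le Lr^\alpha\qquad\text{for } r=\rho\mu^k,\quad k=0,1,2,\dots
\end{equation}
The case $k=0$ follows from $\osc v\le L\rho\le L\rho^\alpha$. Suppose that \eqref{E:decay} holds for some $r$, and set
\[
w(x,t):=\frac{v\big(x_0+rx,\,t_0+\ell_r(t-1)\big)-\min_{Q_r}v}{Lr^\alpha}\in[0,1].
\]
Since $(Lr^\alpha)^{q-1}\ell_r=r^q$, the function $w$ satisfies \eqref{E:det} in $B_1\times(0,1)$ with the same $A$, and with new data $\tilde\nu,\tilde g$ such that
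\[
\tilde\nu=\nu L^{1-q}r^{\beta-2}\le\frac\nu L,\qquad
\int_0^1\tilde g=\frac1{Lr^\alpha}\int_{t_0-\ell_r}^{t_0}g\le\frac{r^{1/2}\|g\|_{L^2}}{Lr^\alpha}\le\frac{\|g\|_{L^2}}L.
\]
The sum of these two quantities is at most $\eta$. Also $\ell_{\mu r}\le\ell_r/2$. Lemma \ref{L:osc} therefore gives $\osc_{Q_{\mu r}}v\le(1-\theta)Lr^\alpha\le L(\mu r)^\alpha$, which proves the claim.

{\it Step 2: The H\"older estimate.} Let $(x,t)\ne(x_0,t_0)$ lie in $U_\rho\times[\rho,T]$, with $t\le t_0$. Set
\[
r:=|x-x_0|\vee\big(L^{q-1}(t_0-t)\big)^{1/\beta},
\]
so that $(x,t)\in Q_r$. If $\rho\mu^{k+1}<r\le\rho\mu^k$ for some $k\ge0$, then \eqref{E:decay} gives $|v(x,t)-v(x_0,t_0)|\le\mu^{-\alpha}Lr^\alpha\le2Lr^\alpha$. If $r>\rho$, the same bound follows from $\osc v\le L\rho^\alpha$. Since $1+(q-1)\alpha/\beta=q/\beta$, we have
\[
Lr^\alpha\le L^{q/\beta}\big(|x-x_0|^\alpha+|t-t_0|^{\alpha/\beta}\big),
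\]
and the lemma follows.
\end{proof}

\section{First and second order equations}\label{S:interior}

Let $B$ be a standard Brownian motion on $[0,T]$. We express the hypothesis on $f$ through a scale $\delta\in(0,1]$:
\begin{equation}\label{A:delta}
\nu\le K,\qquad\nor f\le K\delta,\qquad\nor{Df}\le K/\delta,\qquad\nu\nor{D^2f}\le K/\delta.
\end{equation}
From now on, $\alpha_0$ and $\eta$ are the constants of Section \ref{S:prelim} associated with $\bar A$ and $q$.

\begin{theorem}\label{T:general}
Assume \eqref{A:par} and \eqref{A:delta}, and let $\alpha=\alpha_0$. There exist a random variable $\mcl D\ge2$ and constants $c,\lambda_0>0$, depending only on $A,K,m,q,T$, such that
\begin{equation}\label{E:Dtail}
\PP(\mcl D>\lambda)\le\exp\big[-c(\lambda/\delta)^{2/q}\big]\qquad\text{for }\lambda\ge\lambda_0,
\end{equation}
and, almost surely, every bounded $u\in C(U\times(0,T])$ that satisfies \eqref{E:ineq} obeys
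\begin{equation}\label{E:pathwise}
[u]_{\alpha,U_\rho\times[\rho,T]}\le2\Big(\frac{\osc u+\mcl D}\rho\Big)^{q/\beta}\qquad\text{for }0<\rho\le1.
\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1: A pathwise bound.} Let the driving path be any $\kappa$-H\"older path $\zeta$, and take any $h\in(0,1]$ and $\alpha\le\alpha_0\wedge\kappa$. With $g$ and $Z$ as in \eqref{E:g} and \eqref{E:Z}, define
\begin{equation}\label{E:D}
\mcl D:=2+3Z+\eta^{-1}\big(\nu+\|g\|_{L^2(0,T)}\big).
\end{equation}
By Lemma \ref{L:reduce}, we may apply Lemma \ref{L:holder} to $v=u-z$. Since $\osc v\le\osc u+2Z$, the constant $L$ of that lemma satisfies $L+Z\le(\osc u+\mcl D)/\rho$. Moreover, $L\ge1$ and $q/\beta\ge1$, so
\[
[u]_{\alpha,U_\rho\times[\rho,T]}\le2L^{q/\beta}+Z\le2(L+Z)^{q/\beta}.
\]
This proves \eqref{E:pathwise}.

{\it Step 2: The relaxation time.} Now take $\zeta=B$, $\kappa=1/4$, and $h=\delta^2$. By \eqref{A:delta},
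\[
g\le A+\bar AK^q|Y/\delta|^q+2K|Y/\delta|\qquad\text{and}\qquad Z\le3K\delta[B]_{1/4}.
\]
Hence $\mcl D\le C(1+\mcl X^q)$, where $C=C(A,K,q,T)$ and
\begin{equation}\label{E:X}
\mcl X:=\|Y/\delta\|_{L^{2q}(0,T)}\vee\big(\delta[B]_{1/4}\big).
\end{equation}
For $\lambda\ge2C$, the event $\mcl D>\lambda$ implies $\mcl X>(\lambda/2C)^{1/q}$. So \eqref{E:Dtail} follows from Lemma \ref{L:OU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:interior}]
We may assume that $K\ge1$. If $f\not\equiv0$, then \eqref{A:f} implies \eqref{A:delta} with $\delta=1\wedge\nor f$. If $f\equiv0$, every $\delta$ is admissible, and we let $\delta\to0$ at the end.

Shift time by $1$ and apply Theorem \ref{T:general} with $U=B_1$, $T=1$, and $\rho=1/2$. This gives $[u]_{\alpha,Q}\le2(2\mcl S+2\mcl D)^{q/\beta}$. Thus $[u]_{\alpha,Q}>\lambda$ forces $\mcl S\vee\mcl D>\lambda^{\beta/q}/8$, and \eqref{E:exp} follows from \eqref{E:Dtail} and $\delta\le\nor f$.

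To deduce \eqref{E:poly}, take $\lambda_1\ge\lambda_0\vee1$ with $\lambda_1^{\beta/q}\ge16M$. Then, for $\lambda\ge\lambda_1$, the inequality $\mcl S>\lambda^{\beta/q}/8$ implies $\mcl S-M>\lambda^{\beta/q}/16$. For the second term, use $\exp(-cy^{2/q})\le C_ny^{-n}$ with $n=p\vee(Nq/\beta)$, together with $\nor f^n\le K^{n-p}\nor f^p$.
\end{proof}

\section{Applications}\label{S:apps}

\begin{proof}[Proof of Theorem \ref{T:scaling}]
The function $u^\eps$ satisfies \eqref{E:ineq} with $\eps\nu$ and $\eps^{1/2}f(\cdot/\eps)$ in place of $\nu$ and $f$. These data obey \eqref{A:delta} with $\delta=\eps^{1/2}$ and
\[
K=\nu+\nor f+\nor{Df}+\nu\nor{D^2f}.
\]
Let $v,g,Z,\mcl D$ be the corresponding objects from the proof of Theorem \ref{T:general}.

{\it Step 1: A bound for $u^\eps$.} For $0<a\le1$, set
\[
\phi(x,t):=M+\int_0^tg\,ds+a\Big(\sqrt{1+|x|^2}+(\nu+\bar A)t\Big).
\]
Since $|D\phi|\le a$ and $0\le D^2\phi\le aI$, the functions $\phi$ and $-\phi$ are upper and lower barriers for the inequalities satisfied by $v$. Also, $v$ is bounded, and $|v(\cdot,0)|\le M$ because $Y(0)=0$. Lemma \ref{L:comp} on large balls gives $|v|\le\phi$. Letting $a\to0$ and recalling \eqref{E:D}, we get
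\[
|u^\eps|\le M+T^{1/2}\|g\|_{L^2}+Z\le M+(1+T^{1/2})\mcl D.
\]

{\it Step 2: The H\"older estimate.} Apply \eqref{E:pathwise} with $U=\RR^d$ and $\rho=\tau\wedge1$. By Step 1 and $\mcl D\ge2$, we have $[u^\eps]_{\alpha,\RR^d\times[\tau,T]}\le C_1\mcl D^{q/\beta}$, where $C_1=C_1(M,q,T,\tau)$. Set $C:=C_1\lambda_0^{q/\beta}$, with $\lambda_0$ as in \eqref{E:Dtail}. The first inequality of the theorem follows from \eqref{E:Dtail} at the level $((C+\lambda)/C_1)^{\beta/q}$, which exceeds both $\lambda_0$ and $(\lambda/C_1)^{\beta/q}$. The second follows from $\exp(-cy^{2/q})\le C_py^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:path}]
After shifting time, use Step 1 of the proof of Theorem \ref{T:general} with $\alpha=\alpha_0\wedge\kappa$ and $h=1\wedge\nor f^{1/(1-\kappa)}$, or with $h=1$ if $f\equiv0$. The hypothesis gives
\[
h^{\kappa-1}\nor f\le1\vee K\qquad\text{and}\qquad h^\kappa\big(\nor{Df}\vee\nu\nor{D^2f}\big)\le K^{1/(1-\kappa)}.
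\]
Since $|Y|\le h^\kappa[\zeta]_\kappa$ and $h\le h^\kappa$, both $g$ and $Z$ are bounded in terms of $A,K,q,\kappa$, and $[\zeta]_\kappa$. The same is then true of $\mcl D$, and \eqref{E:pathwise} with $\rho=1/2$ is the claim.
\end{proof}

\appendix

\section{Controlling the Ornstein-Uhlenbeck process}\label{S:OU}

We use the Borell-TIS inequality \cite[Theorem 2.1.1]{AT} in the following form. Let $(G_i)$ be a countable family of jointly Gaussian centered random variables, with $\EE G_i^2\le\sigma^2$ for all $i$, and suppose that $G:=\sup_iG_i$ is almost surely finite. Then $\EE G<\infty$ and
\[
\PP(G>\EE G+\lambda)\le e^{-\lambda^2/(2\sigma^2)}\qquad\text{for }\lambda>0.
\]

\begin{lemma}\label{L:OU}
Let $0<\delta\le1$, let $Y$ be given by \eqref{E:Y} with $\zeta=B$ and $h=\delta^2$, and let $\mcl X$ be as in \eqref{E:X}. There exist $c,\lambda_0>0$, depending only on $m,q,T$, such that
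\[
\PP(\mcl X>\lambda)\le\exp\big(-c\lambda^2\delta^{-2/q}\big)\qquad\text{for }\lambda\ge\lambda_0.
\]
\end{lemma}

\begin{proof}
Integration by parts gives $Y(t)=\int_0^te^{-(t-s)/h}dB(s)$. The components of $Y(t)/\delta$ are therefore centered Gaussian variables with variance at most $1/2$. Since also $\EE[B]_{1/4}<\infty$, we have $\EE\mcl X\le C_0$ for some $C_0=C_0(m,q,T)$.

By duality, $\mcl X$ is the supremum of the jointly Gaussian centered variables
\[
\frac1\delta\int_0^T\varphi\cdot Y\,dt\qquad\text{and}\qquad\delta\,\frac{e\cdot(B(t)-B(s))}{(t-s)^{1/4}}.
\]
Here $\varphi$, $e$, and $(s,t)$ run over countable dense subsets of, respectively, the unit ball of $L^{(2q)'}((0,T),\RR^m)$, the unit sphere of $\RR^m$, and $\{0\le s<t\le T\}$. The variables of the second kind have variance at most $T^{1/2}\delta^2$. For those of the first kind, let $1/r=1/2+1/(2q)$. The It\^o isometry and Young's convolution inequality give
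\[
\EE\Big(\int_0^T\varphi\cdot Y\,dt\Big)^2=\int_0^T\Big|\int_s^Te^{-(t-s)/h}\varphi(t)\,dt\Big|^2ds\le\|e^{-\cdot/h}\|_{L^r(0,\infty)}^2\le h^{2/r}=\delta^{2+2/q}.
\]
All the variances are thus at most $\sigma^2:=(1+T^{1/2})\delta^{2/q}$. For $\lambda\ge2C_0$, the Borell-TIS inequality yields $\PP(\mcl X>\lambda)\le e^{-\lambda^2/(8\sigma^2)}$.
\end{proof}

\end{document}
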